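\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dT}{d_{\mathcal{T}}}
\newcommand{\rt}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\AHP}{AHP}

\begin{document}

\title[The variational principle for tree-valued height functions]{A short proof of the variational principle for tree-valued height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the variational principle of Menz and Tassy for graph homomorphisms from $\Z^m$ to a $d$-regular tree. It rests on one counting estimate: moving arbitrary boundary values on a cube of side $\ell$ by at most $\delta\ell$ changes the entropy per site by $O(\delta\ln(e/\delta))$. Because this estimate is uniform in the boundary values, the proof needs no concentration inequality, no convexity, no triangulation and no separate treatment of frozen slopes.
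\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random height function with prescribed boundary values typically looks deterministic from far away. Such limit shapes are explained by variational principles, which express the exponential growth rate of the number of configurations as the minimum of an integral $\int\ent(\nabla f)$ over macroscopic profiles $f$. The basic example is the theorem of Cohn, Kenyon and Propp on domino tilings \cite{CKP01}. Sheffield \cite{She05} developed a general theory for real- and integer-valued surfaces.

Menz and Tassy \cite{MT} established a variational principle for graph homomorphisms from $\Z^m$ to a regular tree. Their proof compares fixed, periodic and fluctuating boundary conditions by means of a concentration inequality, which they obtain by coupling two modified Glauber dynamics. They then pass from cubes to simplices, approximate profiles by piecewise affine ones, and use convexity of the surface tension to find a minimizer.

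Two later works offer other routes. Krieger, Menz and Tassy \cite{KMT20} showed that concentration can be avoided. They give the details for the target $\Z$, using a Kirszbraun theorem and a simplicial Rademacher theorem, and they point out that the method extends to trees. Lammers and Tassy \cite{LT24} built a thermodynamic formalism and a large deviations principle for Lipschitz surfaces with infinite-range interactions. Their theory covers the tree model and also gives strict convexity of its surface tension, a question that we do not address.

The purpose of this article is to prove the theorem of \cite{MT} by a direct count. The key is a stability estimate (Theorem~\ref{t:stability}), which compares \emph{any} two nearby boundary conditions on a cube. To pass from one to the other, we keep a configuration wherever it is compatible with the new boundary values, and we repair it elsewhere. The repaired set may be large. However, it is a union of segments perpendicular to the faces, and along each segment the old configuration runs almost straight through the tree. So the repair destroys little information.

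The usual way to change boundary values is to interpolate across a thin shell. That requires slack in the Lipschitz condition, so nearly frozen slopes need their own argument. The stability estimate requires no slack. It yields the existence and continuity of the surface tension in a few lines. It also applies at almost every point of an arbitrary Lipschitz profile, so the profile never has to be approximated. The minimizer then comes out of the counting argument, without convexity.

Several ideas are borrowed. The scheme of cutting into cells, counting and using compactness is from \cite{CKP01}. Section~3 of that paper also contains the precursors of our estimate: a count of defects at nearly frozen slopes, and a comparison of nearly planar boundary conditions. The extension theorem for trees is in \cite{MT}, and its derivation from Helly's property follows \cite{Val45,CPT19}. The observation that a configuration of nearly affine depth stays near one geodesic is \cite[Lemma~6.2]{MT}. Localizing at points of differentiability is standard in the calculus of variations (see e.g.\ \cite{FM92}). We are not aware of an earlier version of Theorem~\ref{t:stability} for arbitrary boundary values. None of the works above is used as a black box. From analysis we need only Rademacher's theorem, the Arzel\`a--Ascoli theorem and dominated convergence.

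\subsection*{Overview of the article}
Section~\ref{s:main} states the variational principle and the accompanying profile theorem. Remark~\ref{r:comparison} there records the corrections that the printed statement in \cite{MT} requires. Section~\ref{s:tension} derives the properties of the local surface tension from two tools, which are proved in Section~\ref{s:tools}. Section~\ref{s:proof} proves the main results.

\subsection*{Notation}
\begin{itemize}
\item The integers $m\ge2$ and $d\ge2$ are fixed, and $e_1,\dots,e_m$ is the standard basis of $\R^m$.
\item $\T$ is the $d$-regular tree, with root $\rt$ and distance $\dT$. The \emph{depth} of a vertex $v$ is $|v|=\dT(\rt,v)$, and $[\rt,v]$ is the path from $\rt$ to $v$.
\item The \emph{parity} of a site $x\in\Z^m$ is that of $|x|_1$. The parity of $v\in\T$ is that of $|v|$.
\item On subsets of $\R^m$ and $\Z^m$, ``Lipschitz'' refers to the distance $|x-y|_1$.
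\item For $\Lambda\subset\Z^m$, the boundary $\partial\Lambda$ consists of the sites of $\Lambda$ with a neighbor outside $\Lambda$. The interior is $\Lambda\setminus\partial\Lambda$.
\item $Q_\ell=\{0,\dots,\ell\}^m$.
\item For a set $A$, $|A|$ is its cardinality or its Lebesgue measure.
\end{itemize}

\section{The variational principle for graph homomorphisms}\label{s:main}

We begin with the regions. The following assumption includes the simply connected Lipschitz domains of \cite{MT}.

\begin{assumption}\label{a:regions}
The set $R\subset\R^m$ is nonempty, bounded and open, and $|\partial R|=0$. The sets $R_n\subset\Z^m$ are finite, and $\frac1nR_n\to\overline R$ in the Hausdorff distance.
\end{assumption}

\begin{definition}[Height function]
A \emph{height function} on $\Lambda\subset\Z^m$ is a parity-preserving map $\Lambda\to\T$ that sends neighbors to neighbors. If $\Lambda$ is finite and $b$ is defined on $\partial\Lambda$, then $M(\Lambda,b)$ denotes the set of height functions on $\Lambda$ that equal $b$ on $\partial\Lambda$. We put
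\[
Z(\Lambda,b)=|M(\Lambda,b)|,\qquad \Ent(\Lambda,b)=-\frac1{|\Lambda|}\ln Z(\Lambda,b).
\]
\end{definition}

Choosing the interior values in lexicographic order shows that $Z(\Lambda,b)\le d^{|\Lambda\setminus\partial\Lambda|}$.

On the macroscopic scale, the boundary values travel along $k$ rays, and the rays $i$ and $j$ separate at height $a_{ij}$. So we fix numbers $a_{ij}=a_{ji}$, $1\le i,j\le k$, with $a_{ii}=\infty$ and $a_{ij}\in[0,\infty)$ for $i\ne j$, such that
\begin{equation}\label{e:compat}
a_{ij}<a_{il}\quad\Longrightarrow\quad a_{jl}=a_{ij}.
\end{equation}
On $X=[0,\infty)\times\{1,\dots,k\}$ we use the pseudometric
\[
D\big((t,i),(t',j)\big)=t+t'-2\min(t,t',a_{ij}).
\]
It is the path distance in the real tree made from $k$ half-lines by gluing the $i$-th to the $j$-th along $[0,a_{ij}]$. Closed bounded subsets of $X$ are compact.

\begin{definition}[Asymptotic height profile]\label{d:ahp}
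A map $f=(f^1,f^2):\overline R\to X$ is an \emph{asymptotic height profile} if $f^1$ is $1$-Lipschitz and, for all $i\neq j$,
\begin{equation}\label{e:admissible}
f^1\le a_{ij}\quad\text{on}\quad \overline{\{f^2=i\}}\cap\overline{\{f^2=j\}}.
\end{equation}
Given $f_\partial:\partial R\to X$, we write $\AHP(f_\partial)$ for the set of asymptotic height profiles that equal $f_\partial$ on $\partial R$.
\end{definition}

\begin{definition}[Convergence of boundary values]\label{d:conv}
The maps $b_n:\partial R_n\to\T$ \emph{converge} to $f_\partial:\partial R\to X$ if the following conditions hold.
\begin{enumerate}[(i)]
\item Each $b_n$ is $1$-Lipschitz and preserves parity.
\item There are geodesic rays $\gamma_{1,n},\dots,\gamma_{k,n}$ starting at $\rt$ such that, for $i\ne j$, the last common vertex of $\gamma_{i,n}$ and $\gamma_{j,n}$ has depth $na_{ij}+o(n)$.
\item Put $\iota_n(t,i)=\gamma_{i,n}(\lfloor nt\rfloor)$. Then the two subsets
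\[
\{(z,b_n(z)):z\in\partial R_n\}\quad\text{and}\quad\{(nx,\iota_n(f_\partial(x))):x\in\partial R\}
\]
of $\R^m\times\T$ are at Hausdorff distance $o(n)$.
\end{enumerate}
\end{definition}

Next we define the local surface tension. Fix a two-sided geodesic $\gamma:\Z\to\T$ with $\gamma(0)=\rt$. For $s\in[-1,1]^m$ and $x\in\Z^m$, let $j_s(x)$ be the integer in $(s\cdot x-1,\,s\cdot x+1]$ with the parity of $x$. The values of $j_s$ at neighbors differ by an odd number of absolute value less than $3$. Hence $h^s=\gamma\circ j_s$ is a height function.

\begin{theorem}[Local surface tension]\label{t:tension}
For every $s\in[-1,1]^m$ the limit
\[
\ent(s)=\lim_{\ell\to\infty}\Ent(Q_\ell,h^s)
\]
exists. The function $\ent$ is continuous, takes values in $[-\ln d,0]$, and vanishes when $|s|_\infty=1$.
\end{theorem}

The \emph{macroscopic entropy} of a $1$-Lipschitz function $u:\overline R\to\R$ is
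\[
\E(u)=\int_R\ent(\nabla u(x))\,dx .
\]
We can now state the main theorem, which is \cite[Theorem~2.12]{MT}.

\begin{theorem}[Variational principle]\label{t:main}
Under Assumption~\ref{a:regions}, suppose that $b_n$ converges to $f_\partial$. Then $\AHP(f_\partial)\neq\emptyset$ and
\[
\lim_{n\to\infty}\Ent(R_n,b_n)=\frac1{|R|}\,\min_{f\in\AHP(f_\partial)}\E(f^1).
\]
In particular, the limit exists and the minimum is attained.
\end{theorem}

The second result counts the configurations near a given profile. For $f\in\AHP(f_\partial)$ and $\delta>0$, let $B_n(f,\delta)$ be the set of $h\in M(R_n,b_n)$ such that
\[
\big|\,|h(x)|-nf^1(x/n)\big|\le\delta n\qquad\text{for all }x\in R_n\cap n\overline R .
\]

\begin{theorem}[Profile theorem]\label{t:profile}
Under the same hypotheses, every $f\in\AHP(f_\partial)$ satisfies
\begin{align}
\liminf_{n\to\infty}n^{-m}\ln|B_n(f,\delta)|&\ge-\E(f^1)\qquad\text{for all }\delta>0,\label{e:lower}\\
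\lim_{\delta\downarrow0}\,\limsup_{n\to\infty}n^{-m}\ln|B_n(f,\delta)|&\le-\E(f^1).\label{e:upper}
\end{align}
\end{theorem}

In \cite[Theorem~2.14]{MT} the depth is tested only on a grid of mesh $\eps n$, with tolerance $\eps\delta n$. For large $n$ the resulting set lies between $B_n(f,\eps\delta)$ and $B_n(f,\eps\delta+O(\eps))$. So Theorem~\ref{t:profile} contains that estimate.

\begin{remark}[Comparison with the printed statement]\label{r:comparison}
We have made the following adjustments to the formulation in \cite{MT}.
\begin{enumerate}[(a)]
\item The factor $1/|R|$ is missing there. It is needed because $\Ent$ is an entropy per site.
\item The slopes are restricted there by $|s|_1\le1$, and $\ent(s)$ is set to zero when $|s|_1=1$. The norm must be $|s|_\infty$, since the gradients of $1$-Lipschitz functions fill $[-1,1]^m$.
\item The parity condition in (i) is implicit there. It costs nothing. On a connected region, boundary values that have an extension either preserve or reverse parity, and a unit translation exchanges the two cases.
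\item The values $b_n(z)$ are compared with $f_\partial$ there only at sites $z$ within $\ell^\infty$-distance $\frac12$ of $n\partial R$. One has to understand that every site of $\partial R_n$ is within $o(n)$ of such a site. Then (iii) holds in the setting of \cite{MT}. Indeed, $b_n$ is Lipschitz, their boundary profiles are $D$-continuous, and for a Lipschitz domain every point of $n\partial R$ is within $o(n)$ of $\partial R_n$.

Without this reading the statement is false. Let $R=(0,1)^2$, let $R_n\subset Q_n$ be a comb whose teeth are two sites wide and one site apart, and take $b_n=h^0$. Only $O(n)$ sites are interior, so $\Ent(R_n,b_n)\to0$. But the constant profile has entropy $\ent(0)\le-\frac12\ln d$, as one sees by sending all even sites to $\rt$.
\end{enumerate}
We impose no condition on $f_\partial$ beyond Definition~\ref{d:conv}.
\end{remark}

\section{The local surface tension}\label{s:tension}

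This section uses two tools, both proved in Section~\ref{s:tools}. The first extends exact data $b$ while following approximate data $\varphi$. It combines the Kirszbraun theorem of \cite{MT} with a variant of their Corollary~4.4.

\begin{theorem}[Kirszbraun theorem with a tolerance]\label{t:kirszbraun}
Let $S,U\subset\Z^m$ be finite and let $t\ge0$ be an integer. Let $b:S\to\T$ be $1$-Lipschitz and parity-preserving. Let $\varphi:U\to\T$ satisfy
\[
\dT(\varphi(x),\varphi(y))\le|x-y|_1+t,\qquad \dT(\varphi(x),b(z))\le|x-z|_1+t
\]
for all $x,y\in U$ and $z\in S$. Then $b$ extends to a height function $h$ on $\Z^m$ with $\dT(h,\varphi)\le t+1$ on $U$.
\end{theorem}

For the second tool, put $\omega(\delta)=C\delta\ln(e/\delta)$ for $0<\delta\le1$, with $\omega(0)=0$ and $\omega(\delta)=C$ for $\delta\ge1$. Here $C$ is a sufficiently large constant that depends only on $m$ and $d$. The function $\omega$ is continuous, nondecreasing and bounded.

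\begin{theorem}[Stability estimate]\label{t:stability}
Let $t\ge1$, and let $g,g'$ be height functions on $Q_\ell$ with $\dT(g,g')\le t$ on $\partial Q_\ell$. Then
\[
\big|\ln Z(Q_\ell,g)-\ln Z(Q_\ell,g')\big|\le\ell^m\,\omega(t/\ell).
\]
\end{theorem}

\subsection{Configurations of nearly affine depth}
Write
\[
\sigma_\ell(s)=\ell^{-m}\ln Z(Q_\ell,h^s)\in[0,\ln d].
\]
The next lemma shows that the entropy of a cube can be read off from the depth alone.

\begin{lemma}\label{l:affine}
Let $g$ be a height function on a cube $Q=x_0+Q_\ell$. Let $A$ be an affine function with gradient $s\in[-1,1]^m$. If $t\ge1$ and $\big||g|-A\big|\le t$ on $Q$, then
\[
\big|\ell^{-m}\ln Z(Q,g)-\sigma_\ell(s)\big|\le\omega(5t/\ell).
\]
\end{lemma}

\begin{proof}
Let $y$ be a corner of $Q$ at which $A$ is maximal. Choose a two-sided geodesic $\gamma'$ with $\gamma'(0)=\rt$ and $\gamma'(|g(y)|)=g(y)$. Given $x\in Q$, let $w$ be the last common vertex of $[\rt,g(x)]$ and $[\rt,g(y)]$. Then $w=\gamma'(|w|)$.

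Along a shortest lattice path from $x$ to $y$, the function $A$ does not decrease. The image of this path under $g$ is a walk from $g(x)$ to $g(y)$, so it visits $w$. Therefore
\[
A(x)-t\le|w|\le|g(x)|\le A(x)+t .
\]
Choose an integer $c$ with the parity of $g(x_0)$ and with $|c-A(x_0)|\le1$. Then $c+j_s(x-x_0)$ is within $2$ of $A(x)$. Passing through $w$, we obtain
\[
\dT\big(g(x),\gamma'(c+j_s(x-x_0))\big)\le2t+(t+2)\le5t .
\]
Since $\T$ is regular, it has an automorphism $\psi$ with $\psi(\gamma'(c+j))=\gamma(j)$ for all $j\in\Z$. The map $\tilde g=\psi\circ g(x_0+\cdot)$ preserves parity by the choice of $c$. It is therefore a height function on $Q_\ell$, it is within $5t$ of $h^s$, and $Z(Q_\ell,\tilde g)=Z(Q,g)$. Now apply Theorem~\ref{t:stability}.
\end{proof}

\subsection{Existence of the local surface tension}

\begin{proof}[Proof of Theorem~\ref{t:tension}]
Let $N\ge\ell$, and let $K$ be an even integer with $K+j_s\ge0$ on $Q_N$. The height function $g=\gamma(K+j_s)$ is the image of $h^s$ under an automorphism of $\T$. Its depth on $Q_N$ is within $1$ of $K+s\cdot x$.

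Place $\lfloor N/\ell\rfloor^m$ translates of $Q_\ell$ in $Q_N$ so that they overlap only in their boundaries. Count the height functions that equal $g$ outside the interiors of these cubes. Lemma~\ref{l:affine} gives
\[
N^m\sigma_N(s)\ge\lfloor N/\ell\rfloor^m\,\ell^m\big(\sigma_\ell(s)-\omega(5/\ell)\big).
\]
Letting $N\to\infty$ and then $\ell\to\infty$ yields $\liminf\sigma_N(s)\ge\limsup\sigma_\ell(s)$. Hence $\ent(s)=-\lim\sigma_\ell(s)$ exists and lies in $[-\ln d,0]$.

On $Q_\ell$ we have $\dT(h^s,h^{s'})\le\ell|s-s'|_1+2$. So Theorem~\ref{t:stability} gives $|\ent(s)-\ent(s')|\le\omega(|s-s'|_1)$.

Finally, suppose that $|s_i|=1$. Then $h^s$ maps the two ends of each line of $Q_\ell$ parallel to $e_i$ to vertices at distance $\ell$. This forces all values on the line, so $Z(Q_\ell,h^s)=1$.
\end{proof}

\section{A Kirszbraun theorem and a stability estimate}\label{s:tools}

\subsection{The Kirszbraun theorem}
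We use Helly's property: finitely many balls of $\T$ that intersect pairwise have a common vertex. To see this, call the vertex of least depth in a ball its top, and let $w$ be a top of maximal depth. Every ball meets the ball with top $w$, so it contains $w$ or a descendant of $w$. Its own top is not a proper descendant of $w$. Being connected, it contains $w$.

\begin{proof}[Proof of Theorem~\ref{t:kirszbraun}]
A \emph{constraint} is a triple $(x,v,r)$ with $x\in\Z^m$, $v\in\T$, and $r\ge0$ an integer with the parity of $|x|_1+|v|$. It stands for the requirement $\dT(h(x),v)\le r$. Call a family of constraints \emph{consistent} if any two members satisfy
\[
\dT(v,v')\le r+|x-x'|_1+r'.
\]
Start with the constraints $(z,b(z),0)$ for $z\in S$ and $(x,\varphi(x),r_x)$ for $x\in U$, where $r_x\in\{t,t+1\}$ has the required parity. This family is finite, and it is consistent by hypothesis.

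Take any finite consistent family and any site $y$. The balls with centers $v$ and radii $r+|x-y|_1$ intersect pairwise, so they have a common vertex $w$. If $w$ and $y$ have different parities, then each distance $\dT(v,w)$ differs in parity from the corresponding radius, and so is strictly smaller. In that case replace $w$ by a neighbor, which still lies in all the balls. Now $(y,w,0)$ is a constraint, and adding it preserves consistency. Set $h(y)=w$.

Repeat this step along an enumeration of $\Z^m$. By consistency, the resulting map $h$ is $1$-Lipschitz and meets all the initial requirements. It also preserves parity, so it is a height function.
\end{proof}

\subsection{The stability estimate}
Note that a height function on a cube is $1$-Lipschitz.

\begin{proof}[Proof of Theorem~\ref{t:stability}]
Write $Q=Q_\ell$. Since $1\le Z(Q,\cdot)\le d^{\ell^m}$ for both boundary conditions, we may assume that $t\le\ell$. We may also assume that $t$ is an integer. We construct a map $h\mapsto h'$ from $M(Q,g)$ to $M(Q,g')$ and bound the size of its fibers.

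\smallskip
\emph{Step 1: the bad segments.} Fix $h\in M(Q,g)$. For each face of $Q$ and each site $z$ of that face, consider the \emph{line} $z=z_0,z_1,\dots,z_\ell$ that crosses $Q$ perpendicularly to the face. There are $2m(\ell+1)^{m-1}$ lines. Call $z_j$ \emph{bad} for this line if
\[
\dT(h(z_j),g'(z))>j .
\]
The left side grows by at most $1$ when $j$ does. So the bad sites form an initial segment of the line, possibly empty. Let $G$ be the set of sites of $Q$ that are bad for no line.

\smallskip
\emph{Step 2: the repair.} Let $x\in G$ and $z\in\partial Q$. Let $x'$ be the orthogonal projection of $x$ onto a face that contains $z$. Since $x$ is not bad for the line starting at $x'$,
\begin{align*}
\dT(h(x),g'(z))&\le\dT(h(x),g'(x'))+\dT(g'(x'),g'(z))\\
&\le|x-x'|_1+|x'-z|_1=|x-z|_1 .
\end{align*}
Hence the map $b$ that equals $h$ on $G$ and $g'$ on $\partial Q$ is well defined and $1$-Lipschitz. It preserves parity and is within $t$ of $h$. Apply Theorem~\ref{t:kirszbraun} with $S=G\cup\partial Q$, $U=Q$ and $\varphi=h$. This gives $h'\in M(Q,g')$ such that
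\[
h'=h\ \text{ on }G,\qquad \dT(h',h)\le t+1\ \text{ on }Q .
\]
Fix one such $h'$ for every $h$.

\smallskip
\emph{Step 3: the fibers.} To recover $h$ from $h'$, it suffices to know the bad segment of each line and the values of $h$ on it. There are at most $\ell+2$ possibilities for the segment. Suppose that it is $z_0,\dots,z_j$. The vertex $h(z_j)$ is within $t+1$ of $h'(z_j)$, which leaves at most $(d+1)^{t+1}$ possibilities for it.

Now follow the walk $h(z_j),h(z_{j-1}),\dots,h(z_0)$, which has $j$ steps. It starts at distance more than $j$ from $g'(z)$. It ends at $g(z)$, at distance at most $t$ from $g'(z)$. If $p$ of its steps lead away from $g'(z)$, then
\[
t>j+p-(j-p)=2p .
\]
In a tree, a step towards $g'(z)$ is determined by its starting point. So the walk is determined by its first vertex and by the times and directions of the $p$ steps that lead away. Given the first vertex, the number of walks is therefore at most
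\[
\sum_{p\le t}\binom{\ell}{p}d^p\le(ed\ell/t)^t .
\]
Altogether,
\[
Z(Q,g)\le Z(Q,g')\,\Big[(\ell+2)\,(d+1)^{t+1}\,(ed\ell/t)^t\Big]^{2m(\ell+1)^{m-1}} .
\]
The function $t\mapsto t\ln(e\ell/t)$ increases on $[1,\ell]$, so it is at least $\ln(e\ell)$ there. Hence the logarithm of the bracket is at most a constant times $t\ln(e\ell/t)$. It follows that
\[
\ln Z(Q,g)-\ln Z(Q,g')\le C\ell^{m-1}t\ln(e\ell/t)=\ell^m\omega(t/\ell).
\]
Exchanging $g$ and $g'$ completes the proof.
\end{proof}

\section{Proof of the variational principle}\label{s:proof}

We assume the hypotheses of Theorem~\ref{t:main}, and write $M_n=M(R_n,b_n)$ and $\AHP=\AHP(f_\partial)$. By Theorem~\ref{t:kirszbraun} with $U=\emptyset$, the set $M_n$ is nonempty. We start with three consequences of Definition~\ref{d:conv}.

First, every $h\in M_n$ is $1$-Lipschitz. Indeed, if a shortest lattice path between two sites of $R_n$ leaves $R_n$, cut it at its first and last visits to $\partial R_n$, and use (i) for the middle part.

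Second, if $K\subset R$ is compact, then $nK\cap\Z^m\subset R_n$ for large $n$. Indeed, each site of $nK$ is within $o(n)$ of $R_n$, while by (iii) its distance to $\partial R_n$ is of order $n$. Together with Assumption~\ref{a:regions}, this gives
\begin{equation}\label{e:volume}
n^{-m}|R_n|\to|R| .
\end{equation}

Third, (ii) implies that, uniformly in $p,p'\in X$,
\begin{equation}\label{e:iota}
\dT(\iota_n(p),\iota_n(p'))=nD(p,p')+o(n).
\end{equation}
With (i) and (iii), this shows that $f_\partial$ is $1$-Lipschitz for $D$.

The first two lemmas identify the asymptotic height profiles and relate them to the discrete configurations.

\begin{lemma}\label{l:lipschitz}
A map $f:\overline R\to X$ that extends $f_\partial$ belongs to $\AHP$ if and only if it is $1$-Lipschitz for $D$. Consequently, $\AHP$ is compact for uniform convergence.
\end{lemma}

\begin{proof}
Suppose that $f$ is $1$-Lipschitz. Then so is $f^1$. At a point $x$ of both closures in \eqref{e:admissible}, continuity gives $D((f^1(x),i),(f^1(x),j))=0$. This means $f^1(x)\le a_{ij}$.

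Conversely, let $f\in\AHP$ and $x,y\in\overline R$. Cutting the segment $[x,y]$ at its first and last points on $\partial R$, we reduce to the case $[x,y]\subset\overline R$. Put $i=f^2(x)$, $j=f^2(y)$ and $a=a_{ij}$. If $\min(f^1(x),f^1(y))\le a$, then $D(f(x),f(y))=|f^1(x)-f^1(y)|\le|x-y|_1$.

Otherwise $i\ne j$, and the set $I=\{p:a_{ip}>a\}$ contains $i$ but not $j$. Since the segment is connected, it has a point $z$ that lies in the closures of $\{f^2=p\}$ and $\{f^2=q\}$ for some $p\in I$ and $q\notin I$. By \eqref{e:admissible} and \eqref{e:compat}, $f^1(z)\le a_{pq}=a_{iq}\le a$. Hence
\[
D(f(x),f(y))=f^1(x)+f^1(y)-2a\le|x-z|_1+|z-y|_1=|x-y|_1 .
\]
Compactness now follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{lemma}\label{l:approx}
Let $\delta>0$.
\begin{enumerate}[(a)]
\item For every $f\in\AHP$, the set $B_n(f,\delta)$ is nonempty for large $n$.
\item For large $n$, we have $M_n=\bigcup_{f\in\AHP}B_n(f,\delta)$. In particular, $\AHP\ne\emptyset$.
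\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $U=R_n\cap n\overline R$, put $\varphi(x)=\iota_n(f(x/n))$. By Lemma~\ref{l:lipschitz} and \eqref{e:iota},
\[
\dT(\varphi(x),\varphi(y))\le|x-y|_1+o(n).
\]
For $z\in\partial R_n$, condition (iii) gives $y\in\partial R$ such that $ny$ is within $o(n)$ of $z$ and $\iota_n(f(y))$ is within $o(n)$ of $b_n(z)$. Hence also
\[
\dT(\varphi(x),b_n(z))\le|x-z|_1+o(n).
\]
The errors are uniform. So Theorem~\ref{t:kirszbraun} yields $h\in M_n$ within $o(n)$ of $\varphi$ on $U$. Since $|\varphi(x)|=\lfloor nf^1(x/n)\rfloor$, this proves (a).

(b) We fold the tree onto the rays. For $v\in\T$, let $i_n(v)$ be the least index $i$ for which $\gamma_{i,n}$ has the longest overlap with $[\rt,v]$. Put
\[
\rho_n(v)=\gamma_{i_n(v),n}(|v|).
\]
This map preserves depth and fixes every vertex of the rays. Let $v'$ be a child of $v$. If $v'$ lies on a ray, then both vertices are fixed. If not, then $i_n(v')=i_n(v)$. In both cases the images are neighbors, so $\rho_n$ is $1$-Lipschitz.

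Suppose that, for infinitely many $n$, some $h_n\in M_n$ lies in no $B_n(f,\delta)$. Extend $h_n$ to $\Z^m$ by Theorem~\ref{t:kirszbraun}. For $x\in\overline R$, define
\[
F_n(x)=\big(|v|/n,\ i_n(v)\big)\in X,\qquad\text{where } v=h_n(\lfloor nx\rfloor)
\]
and the integer part is taken in each coordinate. Then $\iota_n(F_n(x))=\rho_n(v)$. So \eqref{e:iota} gives, uniformly in $x$ and $y$,
\[
D(F_n(x),F_n(y))\le|x-y|_1+o(1).
\]
For $x\in\partial R$, condition (iii) shows that $v$ is within $o(n)$ of $\iota_n(f_\partial(x))$, a vertex fixed by $\rho_n$. Hence $D(F_n(x),f_\partial(x))\to0$.

By the Arzel\`a--Ascoli argument, a subsequence of $(F_n)$ converges uniformly to a $1$-Lipschitz map $f$ that extends $f_\partial$. Lemma~\ref{l:lipschitz} gives $f\in\AHP$. Since $nF_n^1(x/n)=|h_n(x)|$ for $x\in R_n\cap n\overline R$, we get $h_n\in B_n(f,\delta)$ far along the subsequence. This is a contradiction.
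\end{proof}

We now count the configurations near a profile, one cube at a time.

\begin{proof}[Proof of Theorem~\ref{t:profile}]
Write $u=f^1$ and fix $\eps>0$. Consider those cubes $C_q=\eps(q+[0,1]^m)$, $q\in\Z^m$, that are contained in $R$, and let $R^\eps$ be their union. Put $\ell=\lfloor\eps n\rfloor$, and associate with each such $C_q$ the lattice cube $Q^q=\ell q+Q_\ell$. Since $\frac1nQ^q\to C_q$, all these lattice cubes lie in $R_n\cap nR$ for large $n$.

Let $W_n$ be $R_n$ with the interiors of the $Q^q$ removed. It contains $\partial R_n$ and every $\partial Q^q$, and $n^{-m}|W_n|\to|R\setminus R^\eps|$ by \eqref{e:volume}. For $g\in M_n$, the number of $h\in M_n$ that agree with $g$ on $W_n$ is exactly
\[
P_n(g)=\prod_qZ(Q^q,g).
\]

\smallskip
\emph{Step 1: evaluation of the product.} By Rademacher's theorem, $u$ is differentiable at almost every $x\in R$. At such a point $\nabla u(x)\in[-1,1]^m$, and
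\[
\kappa_\eps(x)=\frac1\eps\sup_{y\in R,\ |y-x|_\infty<2\eps}\big|u(y)-u(x)-\nabla u(x)\cdot(y-x)\big|
\]
tends to $0$ as $\eps\downarrow0$. By dominated convergence,
\[
\theta(\eps):=\int_R\omega\big(10\eps+10\kappa_\eps(x)\big)\,dx+|R\setminus R^\eps|\ln d\ \longrightarrow\ 0\qquad(\eps\downarrow0).
\]

Let $n$ be large, let $g\in B_n(f,\eps^2)$, and let $x\in C_q$ be a point of differentiability. Every $z\in Q^q$ satisfies $|z/n-x|_\infty<2\eps$. Hence
\[
\big|\,|g(z)|-nu(x)-\nabla u(x)\cdot(z-nx)\big|\le\eps n\,(\eps+\kappa_\eps(x)).
\]
Since $\eps^2n\ge1$ and $\eps n\le2\ell$, Lemma~\ref{l:affine} gives
\[
\big|\ell^{-m}\ln Z(Q^q,g)-\sigma_\ell(\nabla u(x))\big|\le\omega\big(10\eps+10\kappa_\eps(x)\big).
\]
Integrating over $x\in C_q$ and summing over $q$, we obtain
\[
\Big|\frac{\eps^m}{\ell^m}\ln P_n(g)-\int_{R^\eps}\sigma_\ell(\nabla u)\,dx\Big|\le\int_R\omega\big(10\eps+10\kappa_\eps\big)\,dx .
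\]
As $n\to\infty$, we have $\eps n/\ell\to1$, and $\sigma_\ell\to-\ent$ pointwise and boundedly. Therefore
\begin{equation}\label{e:product}
\limsup_{n\to\infty}\ \max_{g\in B_n(f,\eps^2)}\big|n^{-m}\ln P_n(g)+\E(u)\big|\le\theta(\eps).
\end{equation}

\smallskip
\emph{Step 2: the lower bound.} Let $\eps+\eps^2\le\delta$. For large $n$, Lemma~\ref{l:approx}(a) provides some $g\in B_n(f,\eps^2)$. Every site of $R_n$ is joined to $W_n$ by a path in $R_n$ of length at most $\ell/2$. So every $h\in M_n$ that agrees with $g$ on $W_n$ satisfies $\dT(h,g)\le\ell\le\eps n$, and lies in $B_n(f,\delta)$. Thus $|B_n(f,\delta)|\ge P_n(g)$. Applying \eqref{e:product} and letting $\eps\downarrow0$ proves \eqref{e:lower}.

\smallskip
\emph{Step 3: the upper bound.} If $x\in W_n\setminus\partial R_n$, then $x-e_1$ or $x-e_2$ lies in $W_n$. Otherwise both would be interior to cubes $Q^q$; then no coordinate of $x$ would be divisible by $\ell$, and $x$ would be interior to the same cube as $x-e_1$. Choosing the values in lexicographic order, we see that the elements of $M_n$ have at most $d^{|W_n|}$ different restrictions to $W_n$. Hence
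\[
|B_n(f,\eps^2)|\le d^{|W_n|}\max_{g\in B_n(f,\eps^2)}P_n(g).
\]
By \eqref{e:product},
\[
\limsup_{n\to\infty}n^{-m}\ln|B_n(f,\eps^2)|\le-\E(u)+2\theta(\eps).
\]
Letting $\eps\downarrow0$ proves \eqref{e:upper}.
\end{proof}

The variational principle follows by compactness, and the same argument produces a minimizer.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $L=\limsup_n n^{-m}\ln|M_n|$, which is finite. We claim that some $f_*\in\AHP$ satisfies $-\E(f_*^1)\ge L$.

Suppose not. Then by \eqref{e:upper}, every $f\in\AHP$ has a number $\delta_f>0$ such that
\[
\limsup_{n\to\infty}n^{-m}\ln|B_n(f,2\delta_f)|<L .
\]
Since $\AHP$ is compact, there are $f_1,\dots,f_p\in\AHP$ such that every $f\in\AHP$ satisfies $\sup|f^1-f_i^1|\le\delta_{f_i}$ for some $i$. Apply Lemma~\ref{l:approx}(b) with $\delta=\min_i\delta_{f_i}$. For large $n$ it gives
\[
M_n=\bigcup_{i=1}^pB_n(f_i,2\delta_{f_i}).
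\]
This implies $L<L$, which proves the claim.

Combining the claim with \eqref{e:lower}, we find for every $f\in\AHP$ that
\[
-\E(f_*^1)\ \ge\ \limsup_{n\to\infty}\frac{\ln|M_n|}{n^m}\ \ge\ \liminf_{n\to\infty}\frac{\ln|M_n|}{n^m}\ \ge\ -\E(f^1).
\]
So $f_*$ is a minimizer. Taking $f=f_*$ shows that $n^{-m}\ln|M_n|\to-\E(f_*^1)$. The theorem now follows from \eqref{e:volume}.
\end{proof}

\end{document}
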